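\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\hh}{\mathcal{H}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{A lattice version of the B\'ar\'any--Katchalski--Pach theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if every $2^d$ members of a finite family of convex sets in $\rr^d$ have $k$ integer points in common, then the whole family has $c_dk$ integer points in common, where $c_d>0$ depends only on the dimension. The number $2^d$ is optimal. We also prove colorful and fractional versions with optimal subfamily sizes, and we find the order of the subfamily size that guarantees $(1-\varepsilon)k$ points. Finally, we show that the Helly number for containing $k$ collinear integer points is exactly $4^d-2^d$ for large $k$, while $d2^d$ sets suffice if a factor of about $d$ may be lost.
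\end{abstract}

\maketitle

\section{Introduction}

Helly's theorem \cite{Helly} states that \textit{a finite family of convex sets in $\rr^d$ has a common point as soon as every $d+1$ or fewer of its members do.} Two classical extensions ask for more than a point. Doignon \cite{Doignon}, and later Bell \cite{Bell} and Scarf \cite{Scarf}, proved that \textit{the family has a common integer point as soon as every $2^d$ or fewer of its members do.} B\'ar\'any, Katchalski, and Pach \cite{BKP} proved that \textit{if every $2d$ or fewer members intersect in a set of volume at least $1$, then the intersection of the family has volume at least $d^{-2d^2}$,} along with a similar statement for the diameter. Their bounds have since been greatly improved, both for volume \cite{Naszodi,Brazitikos,Friedland} and for diameter \cite{IN,AAK}.

It is natural to combine these two theorems by counting the integer points in the intersection. Aliev, Bassett, De Loera, and Louveaux \cite{ABDL} showed that the property of containing $k$ integer points has a finite Helly number, but this number grows with $k$. After work of Chestnut, Hildebrand, and Zenklusen \cite{CHZ}, Averkov, Gonz\'alez Merino, Paschke, Schymura, and Weltge \cite{AGPSW} determined its order to be $k^{(d-1)/(d+1)}$ in each fixed dimension. As far as we know, Helly numbers independent of $k$ have been obtained only when the points must form a prescribed pattern, such as an axis-parallel box (Dillon \cite{Dillon}) or a segment (Dillon and Sober\'on \cite{DS}).

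For volume, B\'ar\'any, Katchalski, and Pach kept the subfamilies small by giving up a constant factor. This does not transfer directly to the lattice, because the number of integer points is neither comparable to volume nor stable under dilation. For example, a tetrahedron with four integer points can have arbitrarily many after being doubled. Our main result is that the lattice analogue nevertheless holds, with the same number of sets as in Doignon's theorem.

\begin{theorem}\label{thm:main}
Let $k$ be a positive integer and $\ff$ be a finite family of convex sets in $\rr^d$. If every $2^d$ or fewer members of $\ff$ have at least $k$ integer points in common, then $\bigcap\ff$ contains at least $2^{-12d^2}k$ integer points. If $2^d$ is replaced by $2^d-1$, then $\bigcap\ff$ may contain no integer point, however large $k$ is.
\end{theorem}

The case $k=1$ is Doignon's theorem. In the language of integer programming, a system of linear inequalities with $n$ integer solutions has a subsystem of at most $2^d$ inequalities with at most $2^{12d^2}n$ integer solutions. We prove the theorem in a colorful form. The corresponding result for volume with the optimal number of colors was obtained only recently, by Ivanov \cite{Ivanov}.

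\begin{theorem}\label{thm:colorful}
Let $k$ be a positive integer and $\ff_1,\dots,\ff_{2^d}$ be nonempty finite families of convex sets in $\rr^d$. If $\bigcap_i F_i$ contains at least $k$ integer points whenever $F_i\in\ff_i$ for each $i$, then some $\bigcap\ff_i$ contains at least $2^{-12d^2}k$ integer points.
\end{theorem}

Slightly larger subfamilies give a much smaller loss. The same argument handles the discrete diameter of \cite{DS}, that is, the largest number of collinear integer points in a set.

\begin{theorem}\label{thm:d2d}
Let $k$ be a positive integer and $\ff$ be a finite family of convex sets in $\rr^d$.
\begin{enumerate}
\item[(a)] If every $d2^d$ or fewer members of $\ff$ have $k$ integer points in common, then $\bigcap\ff$ contains at least $(4d)^{-d}k$ integer points.
\item[(b)] If every $d2^d$ or fewer members of $\ff$ have $k$ collinear integer points in common, then $\bigcap\ff$ contains at least $k/d-1$ collinear integer points.
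\end{enumerate}
\end{theorem}

The loss in the number of points can be made arbitrarily small, still with subfamilies whose size does not depend on $k$. The exponent below is the one found for volume in \cite{DLRS}.

\begin{theorem}\label{thm:epsilon}
For every $d\ge2$ there is a constant $C_d$ such that the following holds for every $\varepsilon\in(0,1/2]$ and every positive integer $k$. If every $C_d\,\varepsilon^{-(d-1)/2}$ or fewer members of a finite family $\ff$ of convex sets in $\rr^d$ have $k$ integer points in common, then $\bigcap\ff$ contains at least $(1-\varepsilon)k$ integer points. No number smaller than $(4\varepsilon)^{-(d-1)/2}$ has this property for all $k$.
\end{theorem}

B\'ar\'any and Matou\v{s}ek \cite{BM} discovered that the fractional version of Doignon's theorem needs only $(d+1)$-tuples. Frankl, Jung, and Tomon \cite{FJT} proved the same for volume. We show that it also holds for the number of integer points.

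\begin{theorem}\label{thm:fractional}
For every $d\ge2$ there is a $c=c(d)>0$, and for every $\alpha\in(0,1]$ there is a $\beta=\beta(\alpha,d)>0$, such that the following holds for every positive integer $k$. Let $\ff$ be a family of $N\ge d+1$ convex sets in $\rr^d$. If at least $\alpha\binom{N}{d+1}$ of the $(d+1)$-tuples of $\ff$ have $k$ integer points in common, then some $\beta N$ or more members of $\ff$ have at least $ck$ integer points in common.
\end{theorem}

Dilates of thin slabs in general position show that $d+1$ cannot be reduced.

Finally, we return to the discrete diameter. Dillon and Sober\'on \cite{DS} proved that it has an exact Helly-type theorem with $4^d$ sets, gave a lower bound of $d2^d$, and left open whether $4^d$ is optimal. We determine the answer.

\begin{theorem}\label{thm:exact}
Let $k\ge2$ and $\ff$ be a finite family of convex sets in $\rr^d$. If every $4^d-2^d$ or fewer members of $\ff$ have $k$ collinear integer points in common, then so does $\ff$. For every $d$ and every sufficiently large $k$, this is false with $4^d-2^d-1$ in place of $4^d-2^d$.
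\end{theorem}

Our results concern the lattice only. They do not settle the conjecture from \cite{BKP}, discussed in \cite{DS}, that $2d$ sets determine the Euclidean diameter up to a factor of order $\sqrt d$. We also do not know the best constant in Theorem~\ref{thm:main}. An exponential loss is unavoidable there (Claim~\ref{claim:ball}), and we expect nothing worse.

\begin{conjecture}
Theorem~\ref{thm:main} holds with $C^{-d}$ in place of $2^{-12d^2}$, for some absolute constant $C$. Theorem~\ref{thm:d2d}(b) holds with $2^d$ sets and a loss depending only on $d$.
\end{conjecture}

Theorem~\ref{thm:d2d} is proved in Section~\ref{sec:d2d}, and Theorems~\ref{thm:main} and~\ref{thm:colorful} are deduced from it in Section~\ref{sec:2d}. Sections~\ref{sec:epsilon}, \ref{sec:fractional}, and~\ref{sec:exact} contain the proofs of Theorems~\ref{thm:epsilon}, \ref{thm:fractional}, and~\ref{thm:exact}, respectively.

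\section{Results for \texorpdfstring{$d2^d$}{d2\^{}d}-tuples}\label{sec:d2d}

We write $G(K)=|K\cap\zz^d|$. For a convex set $K$ and a point $x\in K$, let
\[
K_x=\{y\in\rr^d : x+y\in K \text{ and } x-y\in K\}.
\]
This set is convex and symmetric about the origin. A \textit{system} is a finite family of half-spaces of the form
\[
H_j=\{x : h_j(x)\ge0\},\qquad h_j(x)=b_j+\tfrac12-\langle a_j,x\rangle,
\]
with $a_j\in\zz^d\setminus\{0\}$ and $b_j\in\zz$. No integer point lies on the boundary of such a half-space. The system is \textit{bounded} if the vectors $a_j$ positively span $\rr^d$.

To prove the Helly-type statements other than Theorem~\ref{thm:fractional}, we may assume that each family is a bounded system. Indeed, choose a finite set $X\subseteq\zz^d$ that contains $k$ points witnessing the hypothesis for each relevant tuple. Replace each set $K$ by the polytope $\conv(K\cap X)$, describe this polytope by finitely many integer inequalities, and relax each inequality by $1/2$. The resulting half-spaces (each with the color of $K$) inherit the hypothesis, and every integer point in their intersection lies in the original intersection.

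The key lemma compares the symmetric parts of a polytope with those of a small subsystem. Its proof replaces groups of inequalities by single ones before applying Doignon's theorem, as in the mixed-integer Helly theorem of Averkov and Weismantel \cite{AW}. Each group is chosen by maximizing a determinant, a device also used in \cite{IN,AAK}.

\begin{lemma}\label{lem:symmetric}
Every bounded system with intersection $P$ has a subfamily of at most $d2^d$ half-spaces whose intersection $Q$ has the following property. For every integer point $z\in Q$, there is an integer point $x\in P$ such that $Q_z\subseteq dP_x$.
\end{lemma}

\begin{proof}
Fix an integer point $x\in P$. Each $h_j(x)$ is positive, the vectors $v_j=a_j/h_j(x)$ span $\rr^d$, and
\[
P_x=\{y : |\langle v_j,y\rangle|\le1\text{ for all }j\}.
\]
Let $B(x)$ be a set of $d$ indices that maximizes $|\det(v_i:i\in B(x))|$. By Cramer's rule, every $v_j$ is a linear combination of these $d$ vectors with coefficients in $[-1,1]$. Therefore
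\begin{equation}\label{eq:basis}
\sum_{i\in B(x)}\frac{|\langle a_i,y\rangle|}{h_i(x)}\le d
\quad\Longrightarrow\quad y\in dP_x.
\end{equation}
Consider the convex set
\[
U_x=\Big\{z : \sum_{i\in B(x)}\frac{h_i(z)}{h_i(x)}>d\Big\},
\]
which does not contain $x$.

The half-spaces $H_j$ and the sets $U_x$ for $x\in P\cap\zz^d$ form a finite family with no common integer point. By Doignon's theorem, we can select at most $2^d$ of them with no common integer point. Let $Q$ be the intersection of the selected half-spaces $H_j$ and of the half-spaces $H_i$ with $i\in B(x)$, for each selected $U_x$. This uses at most $d2^d$ members of the system.

An integer point $z\in Q$ lies in every selected $H_j$, so it lies outside some selected $U_x$. If $y\in Q_z$, then $|\langle a_i,y\rangle|\le h_i(z)$ for every $i\in B(x)$. Since $z\notin U_x$, \eqref{eq:basis} gives $y\in dP_x$.
\end{proof}

A standard count of midpoints shows that symmetric parts capture many integer points.

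\begin{lemma}\label{lem:midpoints}
If $K$ is convex and $X=K\cap\zz^d$ is finite, then $\sum_{z\in X}G(K_z)\ge 2^{-d}|X|^2$.
\end{lemma}

\begin{proof}
The map $(z,y)\mapsto(z+y,z-y)$ shows that the sum is the number of ordered pairs of points of $X$ that are congruent modulo $2$. There are $2^d$ residue classes, so the bound follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:d2d}]
Let $P=\bigcap\ff$, and let $Q$ be given by Lemma~\ref{lem:symmetric}.

(a) We show that
\begin{equation}\label{eq:selection}
G(Q)\le(4d)^d\,G(P).
\end{equation}
Suppose that $Q$ contains $n\ge1$ integer points. Applying Lemma~\ref{lem:midpoints} to their convex hull gives an integer point $z\in Q$ with $G(Q_z)\ge 2^{-d}n$. Choose an integer point $x\in P$ with $Q_z\subseteq dP_x$. If $y$ and $y'$ are integer points of $dP_x$ that are congruent modulo $2d$, then $(y-y')/(2d)$ is an integer point of $P_x$. Thus each of the $(2d)^d$ residue classes contains at most $G(P_x)\le G(P)$ points of $dP_x$. It follows that $2^{-d}n\le(2d)^dG(P)$, which proves \eqref{eq:selection}.

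(b) Set $m=\lfloor(k-1)/(2d)\rfloor$. Since $Q$ is convex and contains $k\ge2dm+1$ collinear integer points, there are an integer point $z\in Q$ and a nonzero $y\in\zz^d$ with $dmy\in Q_z$. Then $my\in P_x$ for some integer point $x\in P$. So $P$ contains the points $x+ty$ for $t=-m,\dots,m$, and $2m+1\ge k/d-1$.
\end{proof}

\section{Results for \texorpdfstring{$2^d$}{2\^{}d}-tuples}\label{sec:2d}

To reach $2^d$ sets, we apply Doignon's theorem to a random coset of a sparse sublattice. Such a coset is likely to miss a convex set with few integer points and to meet one with many. This is pairwise independent hashing, familiar from complexity theory \cite{VV} and from lattice sparsification \cite{Khot,DK}.

Given a prime $q$, choose $u\in\{0,\dots,q-1\}^d$ and $r\in\{0,\dots,q-1\}$ uniformly and independently, and set
\[
L=\{x\in\zz^d : \langle u,x\rangle\equiv r \pmod q\}.
\]
We call $L$ a \textit{random coset modulo $q$}. Each integer point lies in $L$ with probability $1/q$. The set $L$ is either empty or the image of $\zz^d$ under an invertible affine map, so Helly-type theorems for $\zz^d$ hold for $L$ as well. Call a convex set \textit{long} if it contains two distinct integer points that are congruent modulo $q$.

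\begin{lemma}\label{lem:coset}
Let $K\subseteq\rr^d$ be convex, and let $p$ be the probability that $K\cap L=\emptyset$. If $K$ is long, then $p\le1/q$. Otherwise, $G(K)$ is finite and $p\,G(K)\le q$. In particular, $p\le1/2$ whenever $G(K)\ge2q$.
\end{lemma}

\begin{proof}
If $K$ is long, then it contains points $x,x+y,\dots,x+qy$ with $x\in\zz^d$ and $y$ a primitive integer vector. One of them lies in $L$ unless $\langle u,y\rangle\equiv0\pmod q$, which has probability $1/q$.

Otherwise, the integer points of $K$ are distinct modulo $q$. For two such points $x$ and $x'$, the vectors $(x,-1)$ and $(x',-1)$ are linearly independent modulo $q$, so the events $x\in L$ and $x'\in L$ are independent. Hence $|K\cap L|$ has mean $G(K)/q$ and variance at most $G(K)/q$, and Chebyshev's inequality gives $p\,G(K)\le q$.
\end{proof}

We also need the colorful version of Doignon's theorem.

\begin{theorem}[De Loera, La Haye, Oliveros, Rold\'an-Pensado \cite{DLOR}]\label{thm:colorful-Doignon}
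Let $\ff_1,\dots,\ff_{2^d}$ be nonempty finite families of closed convex sets in $\rr^d$. If no $\bigcap\ff_i$ contains an integer point, then there are sets $F_i\in\ff_i$ such that $\bigcap_iF_i$ contains no integer point.
\end{theorem}

The sets that this theorem selects depend on the coset, so Lemma~\ref{lem:coset} cannot be applied to their intersection. We apply it instead to all cells of a hyperplane arrangement whose size is controlled by Section~\ref{sec:d2d}.

\begin{proof}[Proof of Theorem \ref{thm:colorful}]
Assume that each $\ff_i$ is a bounded system, and let $n=\max_iG(\bigcap\ff_i)$. Theorem~\ref{thm:colorful-Doignon} shows that $n\ge1$. By Lemma~\ref{lem:symmetric} and \eqref{eq:selection}, each $\ff_i$ has a subfamily $\hh_i$ of at most $d2^d$ half-spaces whose intersection $Q_i$ satisfies $G(Q_i)\le(4d)^dn$.

The half-spaces in $\hh_1,\dots,\hh_{2^d}$ have at most $d4^d$ bounding hyperplanes. These divide $\rr^d$ into at most
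\[
\sum_{j=0}^d\binom{d4^d}{j}\le(e4^d)^d=:M
\]
open convex cells, and every integer point lies in one of the cells. Choose a prime $q$ with $4Mn\le q\le8Mn$, and let $L$ be a random coset modulo $q$. Each of the following events has probability at most $1/4$.
\begin{enumerate}
\item \textit{The coset $L$ meets some $Q_i$.} The sets $Q_i$ contain at most $(8d)^dn\le Mn$ integer points in total, and each lies in $L$ with probability $1/q$.
\item \textit{The coset $L$ misses some long cell.} By Lemma~\ref{lem:coset}, this has probability at most $M/q$.
\item \textit{The cells that are not long and that $L$ misses contain more than $4Mq$ integer points in total.} By Lemma~\ref{lem:coset}, the expected total is at most $Mq$, so Markov's inequality applies.
\end{enumerate}
Fix a coset $L$ for which none of these events occurs.

Since $L$ misses every $Q_i$, Theorem~\ref{thm:colorful-Doignon} for $L$ provides half-spaces $F_i\in\hh_i$ whose intersection $R$ misses $L$. Every cell is either contained in $R$ or disjoint from it. The cells contained in $R$ are missed by $L$, so they are not long, and together they contain at most $4Mq$ integer points. Therefore
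\[
k\le G(R)\le4Mq\le32M^2n\le2^{4d^2+3d+5}\,n\le2^{12d^2}n.\qedhere
\]
\end{proof}

Taking all color classes equal to $\ff$ proves the first statement of Theorem~\ref{thm:main}. The next construction proves the second. It also shows that Theorem~\ref{thm:d2d} needs at least $2^d$ sets, whatever loss is allowed.

\begin{claim}
There are $2^d$ convex sets in $\rr^d$ with no common integer point such that any $2^d-1$ of them have infinitely many collinear integer points in common.
\end{claim}

\begin{proof}
Consider the $2^d$ rays $\{w\}\times[1,\infty)$ and $\{w\}\times(-\infty,-1]$, where $w\in\{0,1\}^{d-1}$. For each ray, take the convex hull of all the other rays. Any $2^d-1$ of these sets share a ray. An integer point common to all of them would lie on a line $\{w\}\times\rr$ with $w\in\{0,1\}^{d-1}$. Since $w$ is a vertex of the cube, each of the two sets that omit a ray on this line meets the line only in the opposite ray. These two rays are disjoint.
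\end{proof}

\section{Results with arbitrarily small loss}\label{sec:epsilon}

Throughout this section, $d\ge2$, $\gamma=(d-1)/(d+1)$, and $D=(3d)^{5d}$. We now combine random cosets with the exact theorem for counting integer points. Its case $n=0$ follows from Doignon's theorem.

\begin{theorem}[Averkov, Gonz\'alez Merino, Paschke, Schymura, Weltge \cite{AGPSW}]\label{thm:AGPSW}
If finitely many convex sets in $\rr^d$ have exactly $n$ integer points in common, then some $D(1+n)^\gamma$ or fewer of them have exactly $n$ integer points in common.
\end{theorem}

\begin{lemma}\label{lem:removal}
Let $H_1,\dots,H_N$ be a system whose intersection $P$ contains $n<\infty$ integer points, and let $m\ge1$ be a real number with $N>4Dm^\gamma$. Then one half-space can be removed so that the intersection gains at most $4n/m$ integer points.
\end{lemma}

\begin{proof}
Let $A_i=\bigcap_{j\ne i}H_j\setminus H_i$, which is convex, and suppose that $G(A_i)>4n/m$ for every $i$. Let $L$ be either $\zz^d$ or a coset as in Section~\ref{sec:2d}. If $A_i$ meets $L$, then $H_i$ belongs to every subfamily whose intersection has the same points of $L$ as $P$. So Theorem~\ref{thm:AGPSW} implies that
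\begin{equation}\label{eq:essential}
|\{i : A_i\cap L\ne\emptyset\}|\le D(1+|P\cap L|)^\gamma.
\end{equation}

If $n\le m$, take $L=\zz^d$ to obtain $N\le D(1+m)^\gamma\le2Dm^\gamma$, a contradiction. If $n>m$, choose a prime $q$ with $n/m\le q\le2n/m$, and let $L$ be a random coset modulo $q$. Since $G(A_i)\ge2q$, each $A_i$ meets $L$ with probability at least $1/2$. Taking expectations in \eqref{eq:essential} and using Jensen's inequality gives
\[
N/2\le D(1+n/q)^\gamma\le2Dm^\gamma,
\]
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:epsilon}]
Assume that $\ff$ is a bounded system, and let $N_0\ge5D$ be an integer. As long as $N>N_0$ half-spaces remain, remove one by applying Lemma~\ref{lem:removal} with $m=(N/5D)^{1/\gamma}$. Since $1/\gamma=1+2/(d-1)$, the whole process multiplies the number of integer points by at most
\[
\prod_{N>N_0}\Big(1+4(5D/N)^{1/\gamma}\Big)
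\le\exp\Big(2(d-1)(5D)^{1/\gamma}N_0^{-2/(d-1)}\Big).
\]
If $C_d$ is large enough and $N_0=\lfloor C_d\,\varepsilon^{-(d-1)/2}\rfloor$, this is at most $e^\varepsilon$. The remaining half-spaces have at least $k$ integer points in common, so $G(\bigcap\ff)\ge e^{-\varepsilon}k\ge(1-\varepsilon)k$.

The optimality follows from Claim~\ref{claim:ball} below, because $\rho\ge1+\frac12N^{-2/(d-1)}$ and $1/(1-\varepsilon)\le1+2\varepsilon$.
\end{proof}

The lower bound is the usual one for approximating a ball by polytopes.

\begin{claim}\label{claim:ball}
Let $N\ge2$ and $c>0$. Suppose that, for every $k$, a finite family of convex sets in $\rr^d$ has $ck$ common integer points whenever every $N$ or fewer of its members have $k$. Then
\[
\frac1c\ge\rho:=\frac12+\frac12\big(1-N^{-2/(d-1)}\big)^{-d/2}.
\]
\end{claim}

\begin{proof}
Let $B$ be the unit ball, and define $\theta\in(0,\pi/2)$ by $\sin\theta=N^{-1/(d-1)}$. A cap of angular radius $\theta$ covers at most a $\frac12\sin^{d-1}\theta$ fraction of the sphere. Hence, given $N$ half-spaces that support $B$, at least half of all directions make an angle of at least $\theta$ with every outer normal. In these directions, their intersection extends to distance at least $1/\cos\theta$, so it has volume at least $\rho\vol B$. Now take finitely many supporting half-spaces whose intersection has volume arbitrarily close to $\vol B$, and dilate them by a factor $R$. Since $G(RK)\sim R^d\vol K$ for every convex body $K$, letting $R\to\infty$ proves the claim.
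\end{proof}

For $N=2^d$ or $N=d2^d$, we have $\rho=(4/3)^{d/2+o(d)}$. So the losses in Theorems~\ref{thm:main} and~\ref{thm:d2d}(a) must be at least exponential.

\section{Results for \texorpdfstring{$(d+1)$}{(d+1)}-tuples}\label{sec:fractional}

As in \cite{BM} and \cite{FJT}, we use supersaturation to pass from $(d+1)$-tuples to larger tuples. The geometric input is the following theorem, applied to a random coset.

\begin{theorem}[B\'ar\'any, Matou\v{s}ek \cite{BM}]\label{thm:BM}
For every $d\ge1$ and $\alpha_0\in(0,1]$, there is a $\beta_0>0$ with the following property. Among any $N\ge d+1$ convex sets in $\rr^d$ such that at least $\alpha_0\binom N{d+1}$ of the $(d+1)$-tuples have a common integer point, at least $\beta_0N$ have a common integer point.
\end{theorem}

\begin{lemma}\label{lem:box}
For all positive integers $d$ and $m$, there are $t$ and $c_1>0$ such that the following holds for every positive integer $k$. Suppose that $(d+1)t$ convex sets in $\rr^d$ are split into $d+1$ classes of size $t$, and that every choice of one set from each class has $k$ integer points in common. Then some $m$ of the sets have at least $c_1k$ integer points in common.
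\end{lemma}

\begin{proof}
Let $\beta_0$ be given by Theorem~\ref{thm:BM} for $\alpha_0=\frac14(d+1)!/(d+1)^{d+1}$. Set $t=\lceil m/\beta_0\rceil$, $T=\binom{(d+1)t}{m}$, and $c_1=1/(12T)$. Note that $t^{d+1}/4\ge\alpha_0\binom{(d+1)t}{d+1}$. If $k<4$, then Theorem~\ref{thm:BM} gives $m$ sets with a common integer point, which is enough.

Otherwise, choose a prime $q$ with $k/4\le q\le k/2$, and let $L$ be a random coset modulo $q$. By Lemma~\ref{lem:coset}, each of the $t^{d+1}$ colorful intersections meets $L$ with probability at least $1/2$. So with probability at least $1/3$, a quarter or more of them meet $L$. In that event, Theorem~\ref{thm:BM} for $L$ gives $m$ sets that share a point of $L$. Summing over all $m$-tuples $\hh$, we conclude that $\sum_\hh G(\bigcap\hh)/q\ge1/3$. Hence $G(\bigcap\hh)\ge q/(3T)\ge c_1k$ for some $\hh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fractional}]
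By intersecting with a large ball, we may assume that the sets are bounded. We may also assume that $N$ is large in terms of $\alpha$ and $d$, since otherwise a single set suffices. Set $\varepsilon=2^{-d-3}$ and $m=\lceil C_d\,\varepsilon^{-(d-1)/2}\rceil+1$, and let $t$ and $c_1$ be given by Lemma~\ref{lem:box}. These numbers depend only on $d$. Call an $m$-tuple of $\ff$ \textit{rich} if its members have at least $c_1k$ integer points in common.

The $(d+1)$-tuples with $k$ common integer points form a hypergraph of density at least $\alpha$. By the Erd\H{o}s--Simonovits theorem \cite{ES}, it contains $\Omega_{\alpha,d}(N^{(d+1)t})$ complete $(d+1)$-partite subhypergraphs with parts of size $t$. Each of these contains a rich $m$-tuple by Lemma~\ref{lem:box}, and each $m$-tuple lies in $O_d(N^{(d+1)t-m})$ of them. So there are at least $\beta N^m$ rich $m$-tuples, for some $\beta=\beta(\alpha,d)>0$.

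Given a rich tuple $\hh$, choose $K\in\hh$ to minimize $G(\bigcap(\hh\setminus\{K\}))$. Applied to $\hh$, Theorem~\ref{thm:epsilon} shows that $K$ contains all but an $\varepsilon$ fraction of the integer points of $\bigcap(\hh\setminus\{K\})$. By the pigeonhole principle, one $(m-1)$-tuple arises as $\hh\setminus\{K\}$ for at least $\beta N$ sets $K$. Let $Q$ be its intersection and $X=Q\cap\zz^d$. Then $|X|\ge c_1k$, and each of these sets $K$ misses at most $\varepsilon|X|$ points of $X$.

Consider the set
\[
Z=\{z\in X : G(Q_z)\ge2^{-d-1}|X|\}.
\]
Since $G(Q_z)\le|X|$ for every $z\in X$, Lemma~\ref{lem:midpoints} implies that $|Z|\ge2^{-d-1}|X|$. If a convex set misses a point $z\in Z$, then it misses $z+y$ or $z-y$ for every integer point $y\in Q_z$. It therefore misses at least $2^{-d-2}|X|>\varepsilon|X|$ points of $X$. So all the sets $K$ above contain $Z$, and the theorem holds with $c=2^{-d-1}c_1$.
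\end{proof}

\section{Exact results for discrete diameter}\label{sec:exact}

Fix $k\ge2$. A \textit{progression} with \textit{step} $y$ is a sequence of integer points $x,x+y,\dots,x+(k-1)y$ with $y\ne0$. A convex set contains $k$ collinear integer points if and only if it contains a progression, and the step can then be taken to be primitive. For the upper bound, we apply Bell's parity argument \cite{Bell} to the pairs $(x,y)$ used in \cite{DS}.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:exact}]
Let $\langle a_i,x\rangle\le b_i$, for $1\le i\le N$, be an inclusion-minimal collection of integer inequalities that no progression satisfies. We must show that $N\le2^d(2^d-1)$.

By minimality, for each $i$ some progression satisfies all the inequalities but the $i$th. So only finitely many integer vectors $b'\ge b$ give a collection that no progression satisfies, and we replace $b$ by a maximal one. For each $i$, there is now a progression that satisfies the inequalities once $b_i$ is increased by $1$. Let $x_i$ be its first point and $y_i$ its step. We may assume that $y_i$ is primitive and, by reversing the progression if necessary, that the first nonzero coordinate of $y_i$ is positive.

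Suppose that $(x_i,y_i)\equiv(x_j,y_j)\pmod2$ for some $i\ne j$. The termwise average of the two progressions consists of integer points and has the nonzero step $(y_i+y_j)/2$. It exceeds each right-hand side by at most $1/2$, so by integrality it satisfies every inequality. This is a contradiction. Hence the pairs $(x_i,y_i)$ are distinct modulo $2$. Since $y_i\not\equiv0\pmod 2$, there are at most $2^d(2^d-1)$ of them.
\end{proof}

The lower bound realizes all these parity classes at once. A Voronoi cell supplies $2^d-1$ directions that are equally close to fitting a progression. Each direction is then blocked by $2^d$ half-spaces, taken from a flattened copy of the cross-polytope that shows Doignon's theorem to be optimal.

\begin{claim}
For every $d\ge1$ and every sufficiently large $k$, there are $4^d-2^d$ half-spaces in $\rr^d$ whose intersection contains no progression, although the intersection of any $4^d-2^d-1$ of them does.
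\end{claim}

\begin{proof}
Choose an inner product $\langle\cdot,\cdot\rangle_*$ with rational Gram matrix for which each nonzero class of $\zz^d/2\zz^d$ has a unique pair $\pm y$ of shortest vectors. This is possible because, near any given inner product, only finitely many vectors can be shortest in their class, and each tie is a proper linear condition. Let $Y$ contain one vector from each pair, so that $|Y|=2^d-1$. For $y\in Y$, define $u_y\in\mathbb Q^d$ by $\langle u_y,x\rangle=\langle y,x\rangle_*/\langle y,y\rangle_*$, and set
\[
W=\{x : |\langle u_y,x\rangle|\le1\text{ for all }y\in Y\}.
\]
By Voronoi's description of the facets of a Voronoi cell (see \cite{CS}), $W$ is twice the Voronoi cell of $\zz^d$ for this inner product. So $W$ is compact, and an integer vector lies in $W$ exactly when it is shortest in its class modulo $2$. That is,
\begin{equation}\label{eq:W}
W\cap\zz^d=\{0\}\cup Y\cup(-Y).
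\end{equation}
If $y,y'\in Y$ are distinct, then $y'\pm2y$ is strictly longer than $y'$, which gives $|\langle u_y,y'\rangle|<1=\langle u_y,y\rangle$.

For each $y\in Y$, choose a basis $f_1,\dots,f_d$ of $\zz^d$ such that $u_y$ is a positive multiple of $f_1$. For $\sigma\in\{-1,1\}^d$, let $p_{y,\sigma}$ be the integer point with $\langle f_i,p_{y,\sigma}\rangle=(1+\sigma_i)/2$ for every $i$, and set
\[
a_{y,\sigma}=\sigma_1u_y+\eta\sum_{i=2}^d\sigma_if_i.
\]
Here $\eta>0$ is fixed and small enough that
\begin{equation}\label{eq:margin}
\sigma_1\langle a_{y,\sigma},y\rangle>|\langle a_{y,\sigma},y'\rangle|
\quad\text{for all }y,\ \sigma,\text{ and }y'\in(Y\cup\{0\})\setminus\{y\}.
\end{equation}
For a fixed $y$, consider the $2^d$ inequalities
\begin{equation}\label{eq:lens}
\langle a_{y,\sigma},p\rangle<\langle a_{y,\sigma},p_{y,\sigma}\rangle.
\end{equation}
Every integer point $p$ violates one of them, namely the one with $\sigma_i=1$ exactly when $\langle f_i,p\rangle\ge1$. On the other hand, $p_{y,\sigma}$ satisfies all of them except the one indexed by $\sigma$.

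Set $\ell=k-1$, let $I_y$ be the segment from $-\lfloor\ell/2\rfloor y$ to $\lceil\ell/2\rceil y$, and define
\[
H_{y,\sigma}=\Big\{x : \langle a_{y,\sigma},x\rangle<\langle a_{y,\sigma},p_{y,\sigma}\rangle+\max_{v\in I_y}\langle a_{y,\sigma},v\rangle\Big\}.
\]
Then $p+I_y\subseteq H_{y,\sigma}$ if and only if $p$ satisfies \eqref{eq:lens}. As $\ell\to\infty$, the right-hand side in the definition of $H_{y,\sigma}$ is $\frac\ell2\sigma_1\langle a_{y,\sigma},y\rangle+O(1)$.

The segment $p_{y,\sigma}+I_y$ contains a progression and lies in $H_{y,\tau}$ for every $\tau\ne\sigma$. For $y'\ne y$, the functional $\langle a_{y',\tau},\cdot\rangle$ is at most $\frac\ell2|\langle a_{y',\tau},y\rangle|+O(1)$ on this segment. By \eqref{eq:margin}, the segment also lies in $H_{y',\tau}$ once $\ell$ is large. So omitting any one of the $2^d(2^d-1)$ half-spaces leaves room for a progression.

Now suppose that a progression with step $w$ lies in all the half-spaces. Averaging the inequalities of $H_{y,\sigma}$ over all $\sigma$ with a given value of $\sigma_1$ shows that $|\langle u_y,x\rangle|\le\ell/2+O(1)$ throughout the intersection. Hence $w\in(1+O(1/\ell))W$. Since $W$ is compact, $w\in W$ when $\ell$ is large, and \eqref{eq:W} gives $w=\pm y$ for some $y\in Y$. The progression therefore spans a segment $p+I_y$ with $p\in\zz^d$. Then $p$ satisfies \eqref{eq:lens} for every $\sigma$, which is impossible.
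\end{proof}

This completes the proof of Theorem~\ref{thm:exact}.

\end{document}
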